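\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\Cond}{{\bf (C0)}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[CLT for Random Resultants and Discriminants]{Distribution of the Logarithm of Random Resultants and Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_0,\dots,f_n$ be independent complex Gaussian (Kostlan) forms of degree $d$ in $n+1$ variables. For $d=1$ their resultant is the determinant of a Gaussian matrix. We find the exact variance of $\log|\Res(f_0,\dots,f_n)|^2$ for all $n$ and $d$, and prove that this random variable is asymptotically normal whenever $n+d\to\infty$. For Gaussian sections of the $d$-th power of a positive line bundle on any projective manifold of dimension $n$, we prove the central limit theorem for both the resultant and the discriminant. The limiting variance is universal, and the rate of convergence is at least $d^{-n/2}$, up to a power of $\log d$.
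\end{abstract}

\maketitle

The logarithm of the absolute value of a large random determinant is approximately normal. This logarithmic law goes back to Goodman~\cite{Goodman} for complex Gaussian entries and to Girko~\cite{Girko} for general independent entries, see also~\cite{NguyenVu} and~\cite{BaoPanZhou}. For equations of higher degree the role of the determinant is played by the resultant, which detects common zeros, and by the discriminant, which detects singular points, see~\cite{GKZ}.

The mean values of their logarithms are well understood through the theory of heights~\cite{BGS}. Much less is known about the fluctuations. Michelen and Yakir~\cite{MY1} treated the zeros of one Gaussian polynomial in one variable, and their results cover its discriminant. In several variables, apart from the cases where the polynomial is the determinant of a Gaussian matrix, neither the limit law nor the order of the variance seems to have been found. Here we determine both.

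\tableofcontents

\section{Introduction}

Let $n,d\ge1$. A Kostlan form is the random polynomial
$$
f(x)=\sum_{|\alpha|=d}\sqrt{d!/\alpha!}\;a_\alpha x^\alpha,\qquad x\in\C^{n+1},
$$
where the $a_\alpha$ are independent standard complex Gaussian variables. Its covariance is $\E f(x)\overline{f(y)}=\langle x,y\rangle^d$. The resultant $\Res(f_0,\dots,f_n)$ of $n+1$ forms of degree $d$ is the irreducible polynomial in their coefficients which vanishes exactly when the forms have a common zero in $\mathbb P^n$. It has degree $(n+1)d^n$ and is normalized by $\Res(x_0^d,\dots,x_n^d)=1$.

We also work under the following more general conditions \Cond:\\
a) $X$ is a connected compact complex manifold of dimension $n\ge1$, and $L$ is a holomorphic line bundle on $X$ with a smooth Hermitian metric whose Chern form $\omega$ is positive; we put $\deg L:=\int_X\omega^n$;\\
b) the space $H_d:=H^0(X,L^d)$ carries the $L^2$ scalar product given by this metric and by $\omega^n/n!$;\\
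c) $a$ is a standard complex Gaussian vector in $V$, where either $V=H_d^{\,n+1}$ (case R) or $V=H_d$ (case D).

In case R let $Z\subset V$ be the set of tuples of sections with a common zero. In case D let $Z$ be the set of sections which vanish to the second order at some point. For large $d$ the set $Z$ is an irreducible hypersurface. Its irreducible equation $P$ is the resultant or the discriminant, respectively. We study the random variable
$$
u:=\log|P(a)|^2 .
$$
The difference $u-\E u$ does not depend on the normalization of $P$. The choice $X=\mathbb P^n$, $L=\mathcal O(1)$ with the Fubini--Study metric gives Kostlan forms, up to a constant factor.

\subsection{Main results}
Let $e_j$ be the $j$-th elementary symmetric polynomial. We put
\begin{equation}\label{eq:vn}
v_n:=\frac{2}{n+2}\sum_{\substack{1\le j\le n+1\\ j\text{ odd}}}e_j(1,2,\dots,n+1)\,\zeta(j+1).
\end{equation}
For example, $v_1=\pi^2/3$ and $v_2=\pi^2/2+\pi^4/30$.

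\begin{theorem}\label{th:kostlan}
Let $f_0,\dots,f_n$ be independent Kostlan forms of degree $d$ in $n+1$ variables, and let $u=\log|\Res(f_0,\dots,f_n)|^2$. For all $n,d\ge1$,
\begin{align}
\E u&=d^{n+1}\sum_{j=1}^n\Big(1+\frac12+\dots+\frac1j\Big)-(n+1)d^n\gamma_E,\label{eq:mean}\\
\Var u&=d^{2n+1}\sum_{m=1}^\infty\frac1{m^2}\sum_{i=0}^{\min(n,m-1)}\binom{m-i+n}{n+1}\binom{md-i+n}{n+1}^{-1},\label{eq:var}
\end{align}
where $\gamma_E$ is Euler's constant. For fixed $n$ we have $\Var u\sim v_nd^n$ as $d\to\infty$. Uniformly in $d\ge2$,
\begin{equation}\label{eq:large n}
\Var u=(n+1)d^{2n}\binom{n+d}{n}^{-1}\Big(1+O\Big(\frac{\log 2n}{n}\Big)\Big).
\end{equation}
Along every sequence with $n+d\to\infty$, the variable $(u-\E u)/\sqrt{\Var u}$ converges weakly to the standard normal law.
\end{theorem}

\begin{theorem}\label{th:general}
Assume \Cond{} and let $d\to\infty$. Then
\begin{equation}\label{eq:var general}
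\frac{\Var u}{d^n\deg L}\longrightarrow
\begin{cases}v_n&\text{in case R},\\ w_n&\text{in case D},\end{cases}
\end{equation}
where $w_n$ is given by~\eqref{eq:wn}, depends only on $n$, and satisfies $(n+1)(n+1)!\le w_n<\infty$. Let $F_d$ be the distribution function of $(u-\E u)/\sqrt{\Var u}$, and let $\Phi$ be the standard normal distribution function. For all large $d$, the function $F_d$ is continuously differentiable and
\begin{equation}\label{eq:BE}
\sup_y|F_d(y)-\Phi(y)|+\sup_y|F_d'(y)-\Phi'(y)|\le Cd^{-n/2}\log^Cd,
\end{equation}
where $C$ does not depend on $d$.
\end{theorem}

\begin{remark}
For $d=1$ formula~\eqref{eq:var} reduces to $\sum_{m}\min(m,n+1)/m^2\sim\log n$, the classical variance of the log-determinant. For $d\ge2$ and $n\to\infty$ the behaviour is different: the proof shows that the norm of the coefficient vector accounts for almost all of the variance. For fixed $n$ every term in~\eqref{eq:var} has order $d^n$.
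\end{remark}

\begin{remark}
Since $\dim V\asymp d^n$, the power of $d$ in~\eqref{eq:BE} is the same as in the Berry--Esseen bound for a sum of $\dim V$ independent variables. We do not know whether the logarithmic factor can be removed.
\end{remark}

\begin{remark}
We treat the discriminant for fixed $n$ only. Real and non-Gaussian coefficients are not covered.
\end{remark}

\subsection{Structure of the paper}
In Section~\ref{sec:kostlan} we write a smoothed version of $u$ as an integral over $X$ of functions which depend on boundedly many Gaussian coordinates, and we evaluate the variance in the Kostlan case. This uses integration over the incidence variety, as in Shub and Smale~\cite{ShubSmale} and Bleher, Shiffman and Zelditch~\cite{BSZ}, and Hermite expansions, which Sodin and Tsirelson~\cite{SodinTsirelson} applied to random complex zeros.

In Section~\ref{sec:general} we prove Theorem~\ref{th:general}. The difficulty is that, without smoothing, neither these local functions nor the gradient of $u$ is square integrable. We overcome it by using the plurisubharmonicity of $u$, in Lemmas~\ref{l:tail} and~\ref{l:xi}. The normal approximation then follows from a differential equation for the characteristic function, by the method of Stein~\cite{Stein} and Tikhomirov~\cite{Tikhomirov}. Appendices~\ref{ap:laplacian}--\ref{ap:aux} contain the geometric facts and two auxiliary lemmas.

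\subsection{Applications}
The function $s\mapsto\E|P(a)|^{2s}$ is the archimedean Igusa zeta function of $P$. Its first derivative at zero gives the archimedean part of the height of the hypersurface $P=0$, see~\cite{CassaigneMaillot}. Formula~\eqref{eq:var} gives its second logarithmic derivative at zero for the resultant. In case R the polynomial $P$ is the Chow form of $X$ embedded by $L^d$. Thus Theorem~\ref{th:general} also describes the distribution of the quantity whose average enters the height of a projective manifold, see~\cite{BGS}.

\subsection{History}
The closest earlier work is that of Michelen and Yakir~\cite{MY1}. They proved the central limit theorem for the logarithmic energy of the zeros of a Kostlan form on $\mathbb P^1$, by estimating the joint cumulants of an integral of $\log|f|$ and a sum of $\log|f'|$ over the zeros. Up to a constant, the logarithm of the discriminant is a linear combination of the same two quantities. Hence case D of Theorem~\ref{th:general} for this ensemble, without the rate and the statement on densities, is contained in their analysis. For Kac polynomials they proved a law of large numbers~\cite{MY2}. Averages of the logarithm of some resultants over the torus were computed by D'Andrea and Lal\'in~\cite{DAndreaLalin}.

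In higher dimension, Shiffman and Zelditch~\cite{SZ1},~\cite{SZ2} found the variance of linear statistics of common zeros of Gaussian sections, and Guo~\cite{Guo} recently proved their asymptotic normality in every codimension. These results concern deterministic test functions. They do not apply to the resultant, which involves the sum of the random singular function $\log|f_0|$ over the common zeros of $f_1,\dots,f_n$.

\subsection{Notations}
We put $M:=\dim V$, $D:=\deg P$ and $\sigma^2:=\Var u$. The measure $\gamma$ on $V$ has density $\pi^{-M}e^{-|a|^2}$, and $\tilde a$ is an independent copy of $a$. We write $\nabla$ for the real gradient, $\Delta:=\sum_j\partial_j\bar\partial_j$, $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the norm in $L^p(\gamma)$. The letters $C,c$ stand for positive constants which may depend on $X$, $L$ and the metric, but not on $d$ or on points of $X$.

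For $0\le\rho\le1$ let
$$
T_\rho F(a):=\E_{\tilde a}F(\sqrt\rho\,a+\sqrt{1-\rho}\,\tilde a).
$$
The function $u$ belongs to $L^2(\gamma)$ and is invariant under $a\mapsto e^{it}a$. Its expansion in complex Hermite polynomials therefore has the form $u=\E u+\sum_{m\ge1}u_m$, with $u_m$ of bidegree $(m,m)$. We put $\sigma_m^2:=\E u_m^2$. Then $T_\rho u_m=\rho^mu_m$ and $\E|\nabla u_m|^2=4m\sigma_m^2$. We also use the Gaussian covariance identity
\begin{equation}\label{eq:cov}
\Cov(F,G)=\frac12\int_0^1\E\,\nabla F(a)\cdot\nabla G(ta+\sqrt{1-t^2}\,\tilde a)\,dt
\end{equation}
and the Poincar\'e inequality $\Var F\le\frac12\E|\nabla F|^2$ which follows from it.

\section{The Kostlan case}\label{sec:kostlan}

\subsection{Local representation}\label{subs:local}
This subsection applies to both theorems. By the \emph{jet} of $a$ at a point we mean its jet of order one in case R and of order two in case D. We assume that $L^d$ is very ample and that the jet at each point can take arbitrary values. This holds for large $d$, and for all $d\ge1$ in the setting of Theorem~\ref{th:kostlan}.

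For $x\in X$ let $J_x\subset V$ be the orthogonal complement of the subspace of elements with zero jet at $x$, and let $\Pi_x$ be the orthogonal projection onto $J_x$. The dimension $k$ of $J_x$ depends only on $n$ and on the case. Let $J_x'\subset J_x$ be the orthogonal complement of the subspace of elements which have a common zero at $x$ (case R) or vanish to the second order at $x$ (case D). In both cases $\dim J_x'=n+1$. We write $J_x=J_x'\oplus J_x''$ and, accordingly,
$$
b:=\Pi_xa=b'+b''.
$$

By Lemma~\ref{l:laplacian}, the positive measure $\Delta u$ satisfies
\begin{equation}\label{eq:KR}
\int F\,\Delta u\,d\gamma=\int_X\E\big[F(a)Q_x(b'')\,\big|\,b'=0\big]\,\lambda(dx)
\end{equation}
for every Borel function $F\ge0$. Here $\lambda$ is a smooth positive measure on $X$, and $Q_x\ge0$ is a homogeneous polynomial of bidegree $(n,n)$ on $J_x''$ with $\E Q_x(b'')=1$. All norms on a finite-dimensional space are equivalent, so the coefficients of $Q_x$ in an orthonormal basis are bounded in terms of $n$.

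For $0\le\rho<1$ we define
\begin{equation}\label{eq:mu}
\mu_x^\rho(a):=(1-\rho)^{-n-1}\exp\Big(-\frac{\rho|b'|^2}{1-\rho}\Big)\,T_\rho Q_x(b'').
\end{equation}
Here $T_\rho Q_x=1+\sum_{j=1}^n\rho^jQ_{x,j}$, where $Q_{x,j}$ is the Hermite component of bidegree $(j,j)$. Let $\eta_x$ be a random vector in $J''_x$ with density $Q_x$ with respect to the standard Gaussian measure, independent of $a$. Then $\mu_x^\rho$ is the density with respect to $\gamma$ of the vector
\begin{equation}\label{eq:palm}
\sqrt\rho\,\eta_x+\sqrt{1-\rho}\,b+(a-b).
\end{equation}

\begin{lemma}\label{l:repr}
We have $\lambda(X)=D$ and, for $0<\rho<1$,
\begin{equation}\label{eq:repr}
\sum_{m\ge1}m\rho^mu_m=\rho\frac{\partial}{\partial\rho}T_\rho u=\int_X(1-\mu_x^\rho)\,\lambda(dx).
\end{equation}
Moreover, $u_1=\langle\A a,a\rangle-\Tr\A$, where $\A$ is Hermitian and $\Tr\A=D$. In particular $\sigma_1^2=\Tr\A^2\ge D^2/M$, with equality only if $\A$ is scalar.
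\end{lemma}

\begin{proof}
The semigroup $T_{e^{-t}}$ has the generator $\mathcal L=\Delta-\frac12a\cdot\nabla$, which is symmetric with respect to $\gamma$. Since $u(ta)=u(a)+2D\log t$, we have $\mathcal Lu=\Delta u-D$ as tempered distributions. The Mehler kernel $\mathcal K_\rho(a,\cdot)$ of $T_\rho$ with respect to $\gamma$ satisfies $\rho\,\partial_\rho\mathcal K_\rho=-\mathcal L\mathcal K_\rho$. Its product with the Gaussian density is a Schwartz function. Hence, by~\eqref{eq:KR},
$$
\rho\,\partial_\rho T_\rho u(a)=D-\int\mathcal K_\rho(a,\cdot)\,\Delta u\,d\gamma=D-\int_X\mu_x^\rho(a)\,\lambda(dx).
$$
Taking expectations gives $\lambda(X)=D$, and~\eqref{eq:repr} follows.

Every real element of bidegree $(1,1)$ has the stated form. Finally,
\begin{equation}\label{eq:polar}
u=D\log|a|^2+u(a/|a|),
\end{equation}
where $|a|^2$ has the Gamma distribution with parameter $M$ and is independent of $a/|a|$. Thus $\Tr\A=\Cov(u,|a|^2)=D\Cov(\log|a|^2,|a|^2)=D$.
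\end{proof}

Taking the variance in~\eqref{eq:repr}, with $\sqrt\rho$ in place of $\rho$, we obtain
\begin{equation}\label{eq:two point}
\sum_{m\ge1}m^2\rho^m\sigma_m^2=\iint\big(K_\rho(x,y)-1\big)\,\lambda(dx)\lambda(dy),\qquad K_\rho(x,y):=\E\mu_x^{\sqrt\rho}\mu_y^{\sqrt\rho}.
\end{equation}

\subsection{Calculation of the variance}
We now turn to the resultant of Kostlan forms.

\begin{lemma}\label{l:exact}
In the setting of Theorem~\ref{th:kostlan}, for every $m\ge1$,
\begin{equation}\label{eq:sigma m}
\sigma_m^2=\frac{d^{2n+1}}{m^2}\sum_{i=0}^{\min(n,m-1)}\ \prod_{j=0}^n\frac{m-i+j}{md-i+j}.
\end{equation}
\end{lemma}

\begin{proof}
By unitary invariance, $\lambda/D$ is the uniform distribution on $\mathbb P^n$. For independent uniform unit vectors $x,y$, the variable $q:=|\langle x,y\rangle|^2$ has density $n(1-q)^{n-1}$ on $[0,1]$. Fix $0<\rho<1$ and put
$$
p:=\rho q^d,\qquad\tau:=\rho q^{d-1},\qquad w:=\frac{d(1-q)}{1-p},\qquad\alpha:=1-w\tau .
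$$

We first compute $K_\rho$. Choose an orthonormal basis ${\bf e}_0,\dots,{\bf e}_n$ with $x={\bf e}_0$ and $y=\sqrt q\,{\bf e}_0+\sqrt{1-q}\,{\bf e}_1$. We use the tangent directions ${\bf e}_1,\dots,{\bf e}_n$ at $x$, and $-\sqrt{1-q}\,{\bf e}_0+\sqrt q\,{\bf e}_1,{\bf e}_2,\dots,{\bf e}_n$ at $y$. For a Kostlan form $f$ let $Y_0=f(x)$, and let $Y_1,\dots,Y_n$ be its derivatives at $x$ in these directions, divided by $\sqrt d$. These are independent standard Gaussian variables. Define $\hat Y_0,\dots,\hat Y_n$ in the same way at $y$ for the form $\sqrt\rho f+\sqrt{1-\rho}\,\tilde f$, where $\tilde f$ is an independent copy of $f$. Differentiating $\sqrt\rho\,\langle x,y\rangle^d$, we find
\begin{gather*}
\E Y_0\overline{\hat Y_0}=\sqrt p,\qquad
\E Y_1\overline{\hat Y_0}=-\E Y_0\overline{\hat Y_1}=\sqrt{d(1-q)\tau},\\
\E Y_1\overline{\hat Y_1}=\sqrt{\tau/q}\,\big(1-d(1-q)\big),\qquad
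\E Y_j\overline{\hat Y_j}=\sqrt\tau\quad(j\ge2).
\end{gather*}
All other cross-covariances vanish. Conditioning on $Y_0=\hat Y_0=0$ affects only the pair $Y_1,\hat Y_1$. Their conditional variances are both equal to $\alpha$, and their conditional covariance is
$$
\beta:=\sqrt{\tau/q}\,\Big(1-d(1-q)-\frac{p\,d(1-q)}{1-p}\Big)=\sqrt{\tau/q}\,(1-w).
$$

Let $\B$ and $\hat\B$ be the $(n+1)\times n$ matrices whose rows are $(Y_1,\dots,Y_n)$ and $(\hat Y_1,\dots,\hat Y_n)$ for the $n+1$ forms. By Lemma~\ref{l:laplacian}, $Q_x=\det(\B^*\B)/(n+1)!$. The function $\mu_x^{\sqrt\rho}$ is the image of the measure $\pi^{n+1}\delta_0(b')Q_x(b'')$ under $T_{\sqrt\rho}$, and $T_{\sqrt\rho}^{\,2}=T_\rho$. For each form, the joint density of $Y_0,\hat Y_0$ at zero is $\pi^{-2}(1-p)^{-1}$. Therefore
$$
K_\rho=\frac{\E\big[\det(\B^*\B)\det(\hat\B^*\hat\B)\,\big|\,Y_0=\hat Y_0=0\text{ for all forms}\big]}{(1-p)^{n+1}((n+1)!)^2}.
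$$
Lemma~\ref{l:det} now gives
$$
K_\rho=(1-p)^{-n-1}\sum_{i=0}^{n-1}\binom{n-1}{i}\tau^i\left[\alpha^2\binom{n+1}{i}^{-1}+\beta^2\binom{n+1}{i+1}^{-1}\right].
$$
Put $\Lambda:=(1-q)^{n-1}(1-p)^{-n-1}$ and, with all sums taken over $0\le i\le n$,
\begin{align*}
g_0&:=\sum(n+1-i)\tau^i,& g_1&:=\sum(n-i)(n+1-i)\tau^i,\\
g_2&:=\sum i(n+1-i)\tau^i,& g_3&:=\sum\tau^{i+1}.
\end{align*}
Then the last formula becomes
\begin{equation}\label{eq:K}
(n+1)\,n(1-q)^{n-1}K_\rho=\Lambda\big[\alpha^2g_1+q^{-1}(w-1)^2g_2\big].
\end{equation}

Next we remove a total derivative from~\eqref{eq:K}. Let
$$
R:=(1-q)\Lambda\,\big[(w-1)g_0-(n+1)w\big].
$$
We claim that
\begin{equation}\label{eq:total derivative}
\frac{dR}{dq}=\Lambda\big[\alpha^2g_1+q^{-1}(w-1)^2g_2-wg_3\big].
\end{equation}
Indeed, the operator $\mathcal D:=(1-q)\frac{d}{dq}$ satisfies
$$
\mathcal D\log\big((1-q)\Lambda\big)=1-(n+1)\alpha,\qquad\mathcal Dw=-w\alpha,\qquad\mathcal Dg_0=\Big(\frac{w-1}{q}+\alpha\Big)g_2 .
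$$
Put $g:=\sum(n+1-i)^2\tau^i=g_0+g_1=(n+1)g_0-g_2$. It follows that
$$
\frac1\Lambda\frac{dR}{dq}-\frac{(w-1)^2}{q}g_2=(w-1)(g_0-\alpha g)-w\alpha g_0-(n+1)w\big(1-(n+2)\alpha\big).
$$
After the substitution $\alpha=1-w\tau$, the coefficients of $1$, $w$ and $w^2$ on the right are
\begin{gather*}
g-g_0=g_1,\qquad(n+1)^2-(1+\tau)g=-2\tau g_1-g_3,\\
\tau\big(g+g_0-(n+1)(n+2)\big)=\tau^2g_1 .
\end{gather*}
The second equality is $j^2+(j+1)^2=2j(j+1)+1$, applied to each coefficient. This proves~\eqref{eq:total derivative}.

We have $R=0$ at $q=1$. At $q=0$ we have $\tau=0$ if $d\ge2$, and $w=1$ if $d=1$, so $R=-(n+1)$ in both cases. The boundary term therefore cancels the constant $1$ in~\eqref{eq:two point}. Since $D=(n+1)d^n$, we get
$$
\sum_{m\ge1}m^2\rho^m\sigma_m^2=\frac{D^2}{n+1}\int_0^1\Lambda wg_3\,dq=(n+1)d^{2n+1}\sum_{i=0}^n\int_0^1\frac{(1-q)^n\tau^{i+1}}{(1-p)^{n+2}}\,dq .
$$
It remains to compare the coefficients of $\rho^m$, using
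\begin{gather*}
\frac{\tau^{i+1}}{(1-p)^{n+2}}=\sum_{m>i}\binom{m-i+n}{n+1}\rho^mq^{md-i-1},\\
(n+1)\int_0^1(1-q)^nq^{md-i-1}dq=\binom{md-i+n}{n+1}^{-1}.\qedhere
\end{gather*}
\end{proof}

For fixed $n$ and $m$, Lemma~\ref{l:exact} gives
$$
\lim_{d\to\infty}\frac{\sigma_m^2}{d^n}=\frac1{m^{n+3}}\sum_{i=0}^n\prod_{j=0}^n(m-i+j)
=\frac{\prod_{j=1}^{n+1}(m+j)-\prod_{j=1}^{n+1}(m-j)}{(n+2)\,m^{n+2}}.
$$
Here the terms with $i\ge m$ vanish, and the sum over $i$ telescopes. Expanding the two products, we obtain
\begin{equation}\label{eq:sum of limits}
\sum_{m\ge1}\lim_{d\to\infty}d^{-n}\sigma_m^2=v_n .
\end{equation}

\subsection{Proof of the CLT in the Kostlan case}
For fixed $n$ we shall refer to Theorem~\ref{th:general}, whose proof does not use this subsection.

\begin{proof}[Proof of Theorem~\ref{th:kostlan}]
Summing~\eqref{eq:sigma m} over $m$ gives~\eqref{eq:var}.

For $d=1$, the Gram--Schmidt process shows that $u$ is distributed as $\sum_{j=1}^{n+1}\log\Gamma_j$, with independent Gamma variables $\Gamma_j$ of parameter $j$. This gives~\eqref{eq:mean} for $d=1$ and, by Lyapunov's theorem, the classical limit law as $n\to\infty$.

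To find the mean for $d\ge2$, we replace the forms one at a time by $l_i^d$, where the $l_i$ are independent Kostlan linear forms. When the other $n$ forms are fixed, Poisson's product formula~\cite[Chapter~13]{GKZ} shows that the resultant is almost surely a nonzero constant times the product of the values of the remaining form at $d^n$ unit vectors. At a unit vector, $\E\log|f_i|^2=-\gamma_E$ and $\E\log|l_i^d|^2=-d\gamma_E$. Each replacement thus lowers the mean by $d^n(d-1)\gamma_E$. Since $\Res(l_0^d,\dots,l_n^d)=\det(l_0,\dots,l_n)^{d^{n+1}}$, formula~\eqref{eq:mean} follows from the case $d=1$.

Now let $d,m\ge2$. The largest term in~\eqref{eq:sigma m} is the one with $i=0$. Hence
$$
\frac{\sigma_m^2}{\sigma_1^2}\le\frac{\min(m,n+1)}{m^2}\prod_{j=0}^n\frac{(d+j)(m+j)}{(1+j)(md+j)} .
$$
Each factor of the product is nonincreasing in $m$ and in $d$. For $m=d=2$ the product equals $6(n+2)/((n+3)(n+4))$. Therefore
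$$
\sum_{m\ge2}\sigma_m^2=O(n^{-1}\log2n)\,\sigma_1^2,
$$
with an absolute constant. Also $\sigma_1^2=(n+1)d^{2n}\binom{n+d}n^{-1}=D^2/M$, which proves~\eqref{eq:large n}. By Lemma~\ref{l:repr}, $u_1=(D/M)(|a|^2-M)$. This is a sum of $M$ independent centered exponential variables, so the central limit theorem holds as $n\to\infty$, uniformly in $d\ge2$.

For fixed $n$ and $d\to\infty$ we apply Theorem~\ref{th:general} to $\mathbb P^n$. Every sequence with $n+d\to\infty$ has a subsequence in one of these three regimes, and the theorem follows.
\end{proof}

\section{The General Case}\label{sec:general}
This section contains the proof of Theorem~\ref{th:general}. Cases R and D are treated together. We assume that $d$ is large and put
$$
N:=d^n,\qquad\theta(x,y):=\|\Pi_x\Pi_y\| .
$$
By Lemma~\ref{l:geometry}, $M\asymp D\asymp N$ and
\begin{gather}
\lambda=(n+1+o(1))N\omega^n\quad\text{uniformly on }X,\label{eq:G1}\\
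\theta(x,y)\le Ce^{-c\sqrt d\dist(x,y)},\label{eq:G2}\\
\Big\|\int_X\Pi_x\,\lambda(dx)\Big\|\le C.\label{eq:G3}
\end{gather}

\subsection{Truncation of the Hermite expansion}
The next lemma controls the high Hermite components without any information on $K_\rho$ near the diagonal.

\begin{lemma}\label{l:tail}
For $0<\varepsilon\le1$,
\begin{equation}\label{eq:tail}
\sum_{m\ge1}\min(1,m\varepsilon)\,\sigma_m^2\le CN\varepsilon\log(e/\varepsilon).
\end{equation}
Moreover, $cN\le\sigma^2\le CN$.
\end{lemma}

\begin{proof}
Comparing the terms of first order in $\rho$ in~\eqref{eq:repr}, we get
$$
u_1=\int_X\big(|b'|^2-(n+1)-Q_{x,1}(b'')\big)\,\lambda(dx).
$$
The integrand is a centered Hermitian form whose matrix lies between $-C\Pi_x$ and $C\Pi_x$. By~\eqref{eq:G3}, $\|\A\|\le C$.

Fix $x$ and put
$$
\Psi(s):=\E u\big(e^{s/2}b+(a-b)\big).
$$
The circular mean of a subharmonic function is a convex function of the logarithm of the radius. Since $u$ is plurisubharmonic and the law of $b$ is invariant under multiplication by $e^{it}$, the function $\Psi$ is convex. We have $\Psi(0)=\E u$. Differentiating the density of $e^{s/2}b$ gives
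$$
\Psi'(0)=\E u\,(|b|^2-k)=\Tr(\A\Pi_x)\le C .
$$
The law of $\eta_x$ is also invariant under multiplication by $e^{it}$. By the sub-mean value inequality, deleting the term $\sqrt\rho\,\eta_x$ from~\eqref{eq:palm} cannot increase the mean of $u$. Hence
$$
\E u\mu_x^\rho\ge\Psi(\log(1-\rho))\ge\E u-C\log\frac1{1-\rho}.
$$
We multiply~\eqref{eq:repr} by $u$ and take expectations. The last bound yields
$$
\sum_{m\ge1}m\rho^m\sigma_m^2\le CN\log\frac1{1-\rho}.
$$
Now integrate with respect to $d\rho/\rho$ over $(1-\varepsilon,1)$ and use $1-(1-\varepsilon)^m\ge\frac12\min(1,m\varepsilon)$. This proves~\eqref{eq:tail}. The choice $\varepsilon=1$ gives $\sigma^2\le CN$, and Lemma~\ref{l:repr} gives $\sigma^2\ge D^2/M\ge cN$.
\end{proof}

\subsection{The limiting variance}
Fix $\rho<1$ and $x\in X$. We use the chart at $x$ from Statement~\ref{st:bergman}, and let $y$ be the point with coordinates $z/\sqrt d$. The rescaled jets of $a$ at $x$ and $y$ converge in law to the jets at $0$ and $z$ of the Gaussian entire function on $\C^n$ with covariance $e^{\langle z,z'\rangle}$. In case R we take $n+1$ independent copies of this function.

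Each of the two limiting jets has a nonsingular covariance matrix. By~\eqref{eq:mu} and~\eqref{eq:Q}, $\mu_y^{\sqrt\rho}$ is a function of the jet at $y$ which depends continuously on the covariance matrix of that jet and has uniformly polynomial growth. The same holds at $x$. Hence $K_\rho(x,y)$ converges to the corresponding quantity for the entire function. We denote it by $K_\rho^\infty(z)$. It depends only on $n$, $\rho$, $z$ and the case.

The gradients of $\mu_x^{\sqrt\rho}$ and $\mu_y^{\sqrt\rho}$ lie in $J_x$ and $J_y$, so~\eqref{eq:cov} gives $|K_\rho(x,y)-1|\le C(\rho)\theta(x,y)$. By~\eqref{eq:two point},~\eqref{eq:G1},~\eqref{eq:G2} and dominated convergence,
$$
\sum_{m\ge1}m^2\rho^m\frac{\sigma_m^2}{N\deg L}\longrightarrow I(\rho):=\frac{(n+1)(n+1)!}{\pi^n}\int_{\C^n}\big(K_\rho^\infty(z)-1\big)\,dz .
$$
The numbers $\sigma_m^2/(N\deg L)$ are uniformly bounded, and a power series determines its coefficients. Therefore each of these numbers converges to a limit $c_m$, where $\sum m^2\rho^mc_m=I(\rho)$. In particular, $c_m$ does not depend on $X$, $L$ or the metric. By~\eqref{eq:tail} with $\varepsilon=1/j$, we have $\sum_{m\ge j}\sigma_m^2\le CNj^{-1}\log(ej)$. Consequently $\sigma^2/(N\deg L)\to\sum_mc_m<\infty$.

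In case R we may compute the $c_m$ on $\mathbb P^n$, and~\eqref{eq:sum of limits} shows that their sum is $v_n$. In case D the sum is
\begin{equation}\label{eq:wn}
w_n:=\int_0^1I(\rho)\log\frac1\rho\;\frac{d\rho}{\rho}.
\end{equation}
Here $D\sim(n+1)N\deg L$ and $M\sim N\deg L/n!$, so the inequality $\sigma^2\ge D^2/M$ gives $w_n\ge(n+1)(n+1)!$. This proves~\eqref{eq:var general}.

\subsection{Smoothing}
Let $\rho_0:=1-1/N$ and $S:=T_{\rho_0}u-\E u$. The function $S$ is smooth and plurisubharmonic. By~\eqref{eq:tail} with $\varepsilon=1/N$,
\begin{equation}\label{eq:smoothing}
\E(u-\E u-S)^2=\sum_{m\ge1}(1-\rho_0^m)^2\sigma_m^2\le C\log N .
\end{equation}
By Lemma~\ref{l:repr},
\begin{equation}\label{eq:S}
S=\int_XG_x\,\lambda(dx),\qquad G_x:=\int_0^{\rho_0}(1-\mu_x^\rho)\,\frac{d\rho}\rho .
\end{equation}
The function $G_x$ depends only on $b=\Pi_xa$ and has mean zero. From~\eqref{eq:mu} we get
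\begin{gather}
|G_x|\le C(1+|b|)^C\big(1+|b'|^{-2n}\big),\label{eq:G bound}\\
|G_x|+|\nabla G_x|+\|\nabla^2G_x\|\le CN^C(1+|b|)^C.\label{eq:G crude}
\end{gather}
Indeed, for $\rho\le1/2$ the function $(1-\mu_x^\rho)/\rho$ and its first two derivatives are bounded by $C(1+|b|)^C$. For $\rho>1/2$ we use $\int_0^\infty t^{-n-1}e^{-|b'|^2/(2t)}dt=C|b'|^{-2n}$ in~\eqref{eq:G bound}, and $1-\rho\ge1/N$ in~\eqref{eq:G crude}. Since $b'$ ranges over a space of real dimension $2n+2$, the bound~\eqref{eq:G bound} implies $\E|G_x|\le C$.

Let $\E_x$ denote the expectation over $b$ with $a-b$ fixed. We define
$$
\xi_x:=S-\E_xS,\qquad\varphi_x:=\E_x[G_xS]=\E_x[G_x\xi_x],\qquad U:=\int_X\varphi_x\,\lambda(dx).
$$
By~\eqref{eq:S}, $\E U=\E S^2$.

\subsection{The remainder terms}

\begin{lemma}\label{l:xi}
We have
$$
\int_X\E\big[\xi_x^2+|G_x|\xi_x^2+\varphi_x^2\big]\,\lambda(dx)\le CN\log^CN .
$$
\end{lemma}

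\begin{proof}
The operator $\E_x$ preserves the Hermite bidegree, so the functions $u_m-\E_xu_m$ are orthogonal. By the Poincar\'e inequality in $b$,
$$
\E(u_m-\E_xu_m)^2\le\min\big(\sigma_m^2,\ \tfrac12\E|\Pi_x\nabla u_m|^2\big).
$$
We integrate over $x$ and apply~\eqref{eq:G3}, and then~\eqref{eq:tail} with $\varepsilon=1/N$. This gives
\begin{equation}\label{eq:xi}
\int_X\E\xi_x^2\,\lambda(dx)\le C\sum_{m\ge1}\min(N,m)\,\sigma_m^2\le CN\log N .
\end{equation}

For fixed $a-b$, the function $\xi_x$ is plurisubharmonic in $b$. By~\eqref{eq:G bound} and Lemma~\ref{l:psh},
$$
\E|G_x|\xi_x^2\le C\,\E(1+|b|)^C\xi_x^2 .
$$
The event $|b|\le\log N$ contributes at most $C\log^CN\,\E\xi_x^2$. The complementary event has probability at most $Ce^{-c\log^2N}$, while $\|\xi_x\|_4\le2\|S\|_4\le CN^C$ by~\eqref{eq:G crude}. By H\"older's inequality it contributes at most $C$. Together with~\eqref{eq:xi}, this bounds the second term. For the third term we use $\varphi_x^2\le\E|G_x|\cdot\E_x[|G_x|\xi_x^2]$.
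\end{proof}

\begin{lemma}\label{l:U}
We have $\Var U\le CN\log^CN$.
\end{lemma}

\begin{proof}
Write $\Pi_x^\perp:=1-\Pi_x$. Since $\E G_x=0$, formula~\eqref{eq:S} gives
\begin{gather*}
\nabla\varphi_x=\Pi_x^\perp\int_XW_{x,x'}\,\lambda(dx'),\\
W_{x,x'}:=\E_x\Big[G_x\cdot\big((\nabla G_{x'})(a)-(\nabla G_{x'})(a-b)\big)\Big].
\end{gather*}
The vector $W_{x,x'}$ lies in $J_{x'}$. The function $G_{x'}$ depends only on the projection of its argument onto $J_{x'}$, and $|\Pi_{x'}b|\le\theta(x,x')|b|$. Hence $\|W_{x,x'}\|_2\le CN^C\theta(x,x')$ by~\eqref{eq:G crude}. It follows from~\eqref{eq:cov} that
$$
|\Cov(\varphi_x,\varphi_y)|\le CN^C\iint\theta(x,x')\theta(y,y')\,\|\Pi_{x'}\Pi_x^\perp\Pi_y^\perp\Pi_{y'}\|\,\lambda(dx')\lambda(dy').
$$
The operator norm here is at most $\theta(x',y')+\theta(x,y')+\theta(x',y)+\theta(x,y)$. By~\eqref{eq:G2} and the triangle inequality,
$$
|\Cov(\varphi_x,\varphi_y)|\le CN^Ce^{-c\sqrt d\dist(x,y)}.
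$$
If $C_1$ is large enough, the pairs with $\dist(x,y)>C_1d^{-1/2}\log N$ therefore contribute at most $C$ to $\Var U$. For the other pairs we use $2|\Cov(\varphi_x,\varphi_y)|\le\E\varphi_x^2+\E\varphi_y^2$. By~\eqref{eq:G1}, a ball of radius $C_1d^{-1/2}\log N$ has $\lambda$-measure at most $C\log^{2n}N$. Lemma~\ref{l:xi} completes the proof.
\end{proof}

\subsection{The equation for the characteristic function}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Only~\eqref{eq:BE} remains to be proved. Let $\chi(t):=\E e^{itS}$ and $s^2:=\E S^2$. By~\eqref{eq:S},
$$
\chi'(t)=i\int_X\E\big[G_xe^{itS}\big]\,\lambda(dx).
$$
We substitute $e^{itS}=e^{it\E_xS}(1+it\xi_x)+O(t^2\xi_x^2)$. The variables $G_x$ and $\E_xS$ are independent, so the term of order zero vanishes. By Lemma~\ref{l:xi},
$$
\chi'(t)=-t\int_X\E\big[\varphi_xe^{it\E_xS}\big]\,\lambda(dx)+O(t^2N\log^CN).
$$
Replacing $\E_xS$ by $S$ in the exponent costs at most $t^2\int\E|\varphi_x\xi_x|\,\lambda(dx)$, which is again $O(t^2N\log^CN)$. The main term becomes $-t\,\E Ue^{itS}$. Since $\E U=s^2$, Lemma~\ref{l:U} gives
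$$
\chi'(t)=-ts^2\chi(t)+O\big((|t|\sqrt N+t^2N)\log^CN\big).
$$
Solving this equation with $\chi(0)=1$, we find
$$
|\chi(t)-e^{-s^2t^2/2}|\le C(t^2\sqrt N+|t|^3N)\log^CN .
$$
Let $\chi_d$ be the characteristic function of $(u-\E u)/\sigma$. We have $\sigma^2\asymp N$, and~\eqref{eq:smoothing} gives $|s-\sigma|\le\|u-\E u-S\|_2\le C\sqrt{\log N}$. Thus
\begin{equation}\label{eq:small t}
|\chi_d(t)-e^{-t^2/2}|\le C(|t|+|t|^3)N^{-1/2}\log^CN .
\end{equation}

For large $t$ we use the independence of the two terms in~\eqref{eq:polar}. Since $D^2/\sigma^2\ge cM$,
$$
|\chi_d(t)|\le\frac{|\Gamma(M+itD/\sigma)|}{\Gamma(M)}=\prod_{j\ge0}\Big(1+\frac{t^2D^2}{\sigma^2(M+j)^2}\Big)^{-1/2}\le\Big(1+\frac{ct^2}{M}\Big)^{-M/2}.
$$
The integral of the right-hand side over $|t|>\log N$ is at most $Ce^{-c\log^2N}$. In particular, $\chi_d$ is integrable. By the Fourier inversion formula, the left-hand side of~\eqref{eq:BE} does not exceed
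$$
\frac1{2\pi}\int_{-\infty}^\infty\Big(1+\frac1{|t|}\Big)|\chi_d(t)-e^{-t^2/2}|\,dt .
$$
Applying~\eqref{eq:small t} for $|t|\le\log N$, we obtain~\eqref{eq:BE}.
\end{proof}

\appendix
\section{The Laplacian of $\log|P|^2$}\label{ap:laplacian}
We keep the assumptions of Subsection~\ref{subs:local}. In a chart with coordinates $z\in\C^n$ and a holomorphic frame of $L^d$, sections are identified with functions. Define the linear map $\ell_z:V\to\C^{n+1}$ by
$$
\ell_za=(f_0(z),\dots,f_n(z))\ \text{ in case R},\qquad\ell_za=(f(z),\partial f(z))\ \text{ in case D}.
$$
It is surjective, and $J_z'=(\ker\ell_z)^\perp$. For $a\in\ker\ell_z$ we define the $(n+1)\times n$ matrix
$$
\B_z(a):=(\ell_z\ell_z^*)^{-1/2}\,\partial_z(\ell_za),
$$
which depends only on $b''$. With $dz$ denoting Lebesgue measure, we put
\begin{equation}\label{eq:Q}
\lambda(dz):=\pi^{-n}\E[\det\B_z^*\B_z\mid b'=0]\,dz,\qquad Q_z:=\frac{\det\B_z^*\B_z}{\E[\det\B_z^*\B_z\mid b'=0]}.
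\end{equation}
The denominator is positive, because the jet can take arbitrary values. Multiplying $\ell_z$ by an invertible holomorphic matrix changes $\B_z$ on $\ker\ell_z$ by a unitary factor, and $\det(\B_z^*\B_z)\,dz$ transforms as a volume form. So $\lambda$ and $Q_z$ do not depend on the chart or the frame.

\begin{lemma}\label{l:laplacian}
The set $Z$ is an irreducible hypersurface, and~\eqref{eq:KR} holds with $\lambda$ and $Q$ given by~\eqref{eq:Q}.
\end{lemma}

\begin{proof}
The incidence variety $\mathcal I:=\{(a,z):\ell_za=0\}$ is a vector bundle over $X$. It is irreducible of dimension $M-1$, and $Z$ is its image under the proper projection to $V$. A tangent vector $(\dot a,\dot z)$ of $\mathcal I$ satisfies $\ell_z\dot a=-\partial_z(\ell_za)\dot z$. Hence the component of $\dot a$ orthogonal to $\ker\ell_z$ has length $|\B_z(a)\dot z|$. The real Jacobian of the projection, with respect to $dz$ and Lebesgue measure on $\ker\ell_z$, is therefore $\det\B_z^*\B_z$. It is not identically zero, so $Z$ is an irreducible hypersurface.

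Where the Jacobian is positive, the image of the differential is the hyperplane of those $\dot a$ for which $\ell_z\dot a$ lies in the range of $\partial_z(\ell_za)$. In case R this hyperplane has an equation $\sum_ic_i\dot f_i(z)=0$ with $(c_i)\ne0$. In case D its equation is $\dot f(z)=0$. Since $L^d$ is very ample, the hyperplane determines $z$. Thus a smooth point of $Z$ which is a regular value has exactly one preimage, and almost every point of $Z$ is of this kind.

By the Poincar\'e--Lelong formula, $\Delta u$ is $\pi$ times the Euclidean volume measure of $Z$. The restriction of the density of $\gamma$ to $\ker\ell_z$ is $\pi^{-n-1}$ times the standard Gaussian density of that subspace. The area formula now gives~\eqref{eq:KR}.
\end{proof}

\section{The Bergman kernel}\label{ap:bergman}
The covariance of a standard Gaussian element of $H_d$ is the Bergman kernel $\mathcal B_d$. We need the following two results, see~\cite[Theorem~3.1]{BSZ} and~\cite[Theorem~0.1]{MaMarinescu}.

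\begin{statement}\label{st:bergman}
Assume \Cond.

{\rm(i)} For $x\in X$ choose holomorphic coordinates centered at $x$ and a holomorphic frame of $L$ with squared norm $\exp(-|z|^2+O(|z|^3))$, with bounds uniform in $x$. In these coordinates and this frame,
$$
d^{-n}\mathcal B_d(z/\sqrt d,z'/\sqrt d)\longrightarrow e^{\langle z,z'\rangle},
$$
uniformly in $x$ and locally uniformly in $z,z'\in\C^n$.

{\rm(ii)} For large $d$, the covariant derivatives of order $j\ge0$ of $\mathcal B_d$ at $(x,y)$ have norm at most $C_jd^{\,n+j/2}e^{-c\sqrt d\dist(x,y)}$.
\end{statement}

\begin{lemma}\label{l:geometry}
Assume \Cond. Then $\dim H_d\sim d^n\deg L/n!$ and $D\sim(n+1)d^n\deg L$, and~\eqref{eq:G1}--\eqref{eq:G3} hold.
\end{lemma}

\begin{proof}
Integrating (i) over the diagonal gives the dimension. By Cauchy's estimates, the convergence in (i) holds with all derivatives. Hence the covariance matrix of the rescaled derivatives $d^{-(n+|\alpha|)/2}\partial^\alpha f(0)$, $|\alpha|\le2$, converges to $\mathrm{diag}(\alpha!)$, uniformly in $x$. In particular, the jets take arbitrary values for large $d$.

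Formula~\eqref{eq:Q} in the rescaled chart now gives $\lambda=(\kappa+o(1))N\omega^n$, where $\kappa$ depends only on $n$ and the case. By Lemma~\ref{l:repr}, $D\sim\kappa N\deg L$. On $\mathbb P^n$ the two degrees are $(n+1)d^n$ and $(n+1)(d-1)^n$, see~\cite[Chapter~13]{GKZ}. Thus $\kappa=n+1$, which proves~\eqref{eq:G1}.

At the center of the chart, the rescaled derivatives of order at most two are linear combinations, with bounded coefficients, of the correspondingly rescaled covariant derivatives. The vectors representing the rescaled jet form a basis of $J_x$ whose Gram matrix has a bounded inverse. By (ii), the scalar products between these bases at $x$ and at $y$ are at most $Ce^{-c\sqrt d\dist(x,y)}$. This proves~\eqref{eq:G2}.

Finally, $\int\Pi_x\,\lambda(dx)=\mathcal R^*\mathcal R$, where $\mathcal R:V\to L^2(\lambda;V)$ maps $a$ to $(\Pi_xa)_{x\in X}$. The operator $\mathcal R\mathcal R^*$ has the kernel $\Pi_x\Pi_y$. By Schur's test its norm is at most $\sup_x\int\theta(x,y)\,\lambda(dy)\le C$. This proves~\eqref{eq:G3}.
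\end{proof}

\section{Auxiliary lemmas}\label{ap:aux}

\begin{lemma}\label{l:det}
Let $\B,\hat\B$ be $(n+1)\times n$ matrices such that the pairs $(B_{ij},\hat B_{ij})$ are independent centered circular complex Gaussian vectors, with both variances equal to $\alpha_j>0$ and with real covariance $\beta_j$. Then
$$
\frac{\E\det(\B^*\B)\det(\hat\B^*\hat\B)}{((n+1)!)^2}=\sum_{E\subset\{1,\dots,n\}}\binom{n+1}{|E|}^{-1}\prod_{j\in E}\beta_j^2\prod_{j\notin E}\alpha_j^2 .
$$
\end{lemma}

\begin{proof}
By scaling we may assume that all $\alpha_j=1$. The function $\det(\B^*\B)$ is a Hermitian form in each column. Its Hermite components therefore have bidegree $(0,0)$ or $(1,1)$ in each column. By symmetry, the left-hand side equals $\sum_E\kappa_{|E|}\prod_{j\in E}\beta_j^2$ for some constants $\kappa_0,\dots,\kappa_n$.

Take $\beta_j=1$ for $j\le l$ and $\beta_j=0$ for $j>l$. By the Gram--Schmidt process, each determinant is a product of independent Gamma variables with parameters $n+1,n,\dots,2$. The first $l$ factors are common to both determinants, and the others are independent. Hence
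$$
\sum_{i=0}^l\binom li\kappa_i=\prod_{j=0}^{l-1}\frac{n+2-j}{n+1-j}=\frac{n+2}{n+2-l},\qquad0\le l\le n .
$$
This triangular system has the unique solution
$$
\kappa_i=(n+2)\int_0^1t^i(1-t)^{n+1-i}\,dt=\binom{n+1}{i}^{-1}.\qedhere
$$
\end{proof}

A family of plurisubharmonic functions which is bounded in $L^1_{\rm loc}$ is relatively compact in $L^p_{\rm loc}$ for every $p<\infty$, see~\cite[Theorems~3.2.12 and~4.1.8]{Hormander}. By scaling, this gives the following statement.

\begin{statement}\label{st:psh}
Let $O\subset\C^k$ be a ball, and let $\psi$ be plurisubharmonic on the concentric ball $2O$ of twice the radius. For $1\le p<\infty$,
$$
\Big(\frac1{|O|}\int_O|\psi|^p\Big)^{1/p}\le\frac{C(k,p)}{|2O|}\int_{2O}|\psi| .
$$
\end{statement}

\begin{lemma}\label{l:psh}
Let $b=(b',b'')$ be a standard Gaussian vector in $\C^{n+1}\times\C^{k-n-1}$, and let $r\ge0$. For every plurisubharmonic function $\psi$ on $\C^k$,
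$$
\E\,(1+|b|)^r|b'|^{-2n}\psi(b)^2\le C(k,r)\,\E\,(1+|b|)^{r+2n}\psi(b)^2 .
$$
\end{lemma}

\begin{proof}
Cover $\C^k$ by balls $O_j$ with centers $o_j$ and radii $r_j=(1+|o_j|)^{-1}$, so that the balls $2O_j$ have bounded overlap. Such a cover exists by Vitali's covering lemma, since neighbouring balls have comparable radii. On each $2O_j$, both the Gaussian density and $1+|b|$ vary by a bounded factor.

Fix $1<p<(n+1)/n$. The mean of $|b'|^{-2np}$ over $O_j$ is at most $Cr_j^{-2np}$. H\"older's inequality and Statement~\ref{st:psh} with the exponent $2p/(p-1)$ give
$$
\int_{O_j}|b'|^{-2n}\psi^2\le Cr_j^{-2n}\int_{2O_j}\psi^2 .
$$
It remains to multiply by $(1+|o_j|)^re^{-|o_j|^2}$ and to sum over $j$.
\end{proof}

\end{document}
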